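\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\L}{\mathfrak{L}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\kl}{\varkappa_{\ell}}
\newcommand{\kn}{\varkappa_{n\ell}}
\newcommand{\kap}{\varkappa^+}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\sh}{\widehat{\sigma}}

\title{Doubly nonlocal Fisher--KPP equation: A short proof for speeds, uniqueness and asymptotics of traveling waves}
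\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Finkelshtein, Kondratiev and Tkachov on monotone traveling waves for a Fisher--KPP equation with nonlocal dispersal and with both local and nonlocal competition. The minimal speed is found by Jensen's inequality. The uniqueness and the asymptotics of the profiles follow from one weighted $L^2$ estimate. The proof needs fewer assumptions and includes waves of zero speed.
\end{abstract}

\section{Introduction}

This note is about traveling waves for the equation
\begin{equation}\label{eq:basic}
\frac{\partial u}{\partial t}=\kap\,\boldsymbol{a}^+*u-mu-u\bigl(\kl u+\kn\,\boldsymbol{a}^-*u\bigr),\qquad x\in\R^d,\ t>0.
\end{equation}
The kernels $\boldsymbol{a}^\pm$ are probability densities on $\R^d$, the symbol $*$ stands for convolution in space, and the constants satisfy $\kap,m>0$, $\kl,\kn\geq0$, $\kl+\kn>0$. We suppose that
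\begin{equation}\label{A1}\tag{A1}
\kap>m,
\end{equation}
so that $\theta:=(\kap-m)/(\kl+\kn)$ is a positive equilibrium.

Fix a unit vector $\xi\in\R^d$. A \emph{traveling wave} with \emph{speed} $c\in\R$ is a solution $u(x,t)=\psi(x\cdot\xi-ct)$ of \eqref{eq:basic} whose \emph{profile} $\psi:\R\to[0,\theta]$ is non-increasing and right-continuous, with $\psi(-\infty)=\theta$ and $\psi(+\infty)=0$. Only the marginal densities
\[
a^\pm(y):=\int_{\{\xi\}^\bot}\boldsymbol{a}^\pm(y\xi+x')\,dx',\qquad y\in\R,
\]
play a role (for $d=1$, $a^\pm(y)=\boldsymbol{a}^\pm(y\xi)$). Indeed, substitution in \eqref{eq:basic} gives
\begin{equation}\label{eq:trw}
c\psi'+\kap a^+*\psi-m\psi=\psi\,G\psi,\qquad G\psi:=\kl\psi+\kn\,a^-*\psi,
\end{equation}
in the sense of distributions. Thus $c\psi$ is Lipschitz and \eqref{eq:trw} holds almost everywhere, the first term being absent if $c=0$. We need no further regularity.

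We put
\[
\A(\mu):=\int_\R a^+(y)e^{\mu y}\,dy\in(0,\infty],\qquad \cc(\mu):=\frac{\kap\A(\mu)-m}{\mu}\quad(\mu\neq0),
\]
and make the following assumptions on the kernels:
\begin{gather}
\kap a^+\geq\theta\kn a^-\quad\text{a.e. on }\R;\label{A2}\tag{A2}\\
\A(\mu)<\infty\quad\text{for some }\mu>0;\label{A3}\tag{A3}\\
a^+\geq\rho\quad\text{a.e. on }[r-\delta,r+\delta],\quad\text{for some }r\geq0,\ \rho,\delta>0.\label{A4}\tag{A4}
\end{gather}
As in \cite{FKT2}, the existence of waves is the starting point. It was derived in \cite{FKT1} from a theorem of Yagisita \cite{Yag}.

\begin{theorem}[{\cite[Theorem 1.1 and formula (3.18)]{FKT1}}]\label{thm:exist}
Under \eqref{A1}--\eqref{A3}, there is $c_*\in\R$ such that a traveling wave with speed $c$ exists if and only if $c\geq c_*$. Moreover, $c_*\leq\inf_{\mu>0}\cc(\mu)$.
\end{theorem}

For a bounded or integrable function $f$ on $\R$, we write
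\[
(\L f)(z):=\int_\R f(s)e^{zs}\,ds
\]
whenever the integral converges absolutely. The \emph{abscissa} $\sigma(f)$ is the supremum of the $\mu>0$ at which it does. The first of the two theorems we prove identifies the minimal speed and the abscissas of the profiles.

\begin{theorem}\label{thm:speed}
Let \eqref{A1}--\eqref{A4} hold. For $c\geq c_*$, let $\psi_c$ be any profile with speed $c$.
\begin{enumerate}
\item There is exactly one real number $\la_*$ such that
\[
c_*=\min_{\mu>0}\cc(\mu)=\cc(\la_*),
\]
and it is positive. If $\int_\R|y|a^+(y)\,dy<\infty$, then $c_*>\kap\int_\R y\,a^+(y)\,dy$.
\item The map $\cc:(0,\la_*]\to[c_*,\infty)$ is a strictly decreasing bijection, and
\[
\sigma(\psi_c)\in(0,\la_*],\qquad c=\cc\bigl(\sigma(\psi_c)\bigr).
\]
In particular, $\sigma(\psi_{c_*})=\la_*$.
\item $(\L\psi_c)\bigl(\sigma(\psi_c)\bigr)=\infty$.
\end{enumerate}
\end{theorem}

Clearly, $\la_*\leq\sh:=\sigma(a^+)$. Following \cite{FKT2}, we call the case $\la_*=\sh$ \emph{critical}. It occurs exactly when both of the following hold (see Lemma~\ref{lem:order}):
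\begin{gather}
\sh<\infty,\qquad\int_\R(1+|y|)a^+(y)e^{\sh y}\,dy<\infty,\label{eq:crit1}\\
m\leq\kap\int_\R(1-\sh y)a^+(y)e^{\sh y}\,dy.\label{eq:crit2}
\end{gather}
The second theorem describes the profiles.

\begin{theorem}\label{thm:profile}
Let \eqref{A1}--\eqref{A4} hold, let $c\geq c_*$, and let $\psi_c$ be a profile with speed $c$.
\begin{enumerate}
\item Set $j=1$ if $c>c_*$, or if $c=c_*$, \eqref{eq:crit1} holds and \eqref{eq:crit2} holds strictly. Set $j=2$ in all other cases. If $c=c_*$, \eqref{eq:crit1} holds and \eqref{eq:crit2} is an equality, suppose also that
\begin{equation}\label{eq:secmom}
\int_\R y^2a^+(y)e^{\sh y}\,dy<\infty.
\end{equation}
Then, for some $D>0$,
\begin{equation}\label{eq:asympt}
\psi_c(s)\sim D\,s^{j-1}e^{-\sigma(\psi_c)s},\qquad s\to\infty,
\end{equation}
and a suitable shift of $\psi_c$ has $D=1$.
\item Whether or not \eqref{eq:secmom} holds, every profile with speed $c$ is a shift of $\psi_c$, and the function $e^{\sigma(\psi_c)s}\psi_c(s)$ is non-decreasing on $\R$.
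\end{enumerate}
\end{theorem}

Apart from the monotonicity in the last line, these theorems are due to Finkelshtein, Kondratiev and Tkachov \cite[Theorems 1.2 and 1.3]{FKT2}. They assume in addition that $a^+$ is bounded and has a finite first moment, and, in the second theorem, that $c\neq0$. For uniqueness they also require \eqref{eq:secmom} in the case of equality, and a positive lower bound for $\kap a^+-\theta\kn a^-$ near the origin. Example~\ref{ex:heavy} shows that \eqref{eq:secmom} cannot be dropped from \eqref{eq:asympt}.

Non-critical cases had been treated earlier: for $\kn=0$ in \cite{Sch,CC,CDM,ZLW,AGT}, among others, and for $\kn>0$ in \cite{YY}. The usual scheme goes back to Diekmann and Kaper \cite{DK} and to Carr and Chmaj \cite{CC}. One locates the first singularity of $\L\psi$, extracts \eqref{eq:asympt} by complex analysis, and then uses \eqref{eq:asympt} to compare two waves. The proofs of Aguerrea, Gomez and Trofimchuk \cite{AGT}, who avoid Ikehara's theorem, and of Solar and Trofimchuk \cite{ST}, for delay equations, also begin with asymptotic expansions. In the critical case the characteristic function cannot be continued beyond $\la_*$. To handle this, \cite{FKT2} constructs waves for a sequence of truncated equations and applies a specially proved theorem of Ikehara type \cite{FT}. Uniqueness is then obtained by sliding and a strong maximum principle.

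We replace these steps by two arguments, neither of which distinguishes the critical case. First, we divide \eqref{eq:trw} by $\psi$, average, and apply Jensen's inequality. This gives the lower bound for the speed and the rate of decay at once (Proposition~\ref{prop:jensen}). Second, we compare two waves \emph{before} their asymptotics are known (Proposition~\ref{prop:compare}). The comparison gives uniqueness and, applied to a wave and its shift, the monotonicity of $e^{\sigma(\psi)s}\psi(s)$. After that, \eqref{eq:asympt} follows from Karamata's theorem for monotone functions. This theorem and Theorem~\ref{thm:exist} are the only results we quote, besides basic real and Fourier analysis.

Several ingredients are borrowed. The Laplace identity \eqref{eq:laplace} is the standard one of \cite{DK,CC,FKT2}. Bounds for the ratios $\psi(s-b)/\psi(s)$ appear in \cite{CG,ZLW,FKT1}, and integrating the logarithmic derivative of a positive solution is a familiar device in the oscillation theory of delay equations \cite{GL}. Exponentially weighted estimates are combined with the Fourier transform in the stability theory of waves, see e.g.\ \cite{HMW}. For equations that come from branching processes, the monotonicity and the regular variation of $e^{\sigma(\psi)s}\psi(s)$ are well-known tools \cite{DL,BHK}.

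Section~\ref{sec:speed} contains the proof of Theorem~\ref{thm:speed}, and Section~\ref{sec:uniq} that of Theorem~\ref{thm:profile}.

\section{Speed and decay of a traveling wave}\label{sec:speed}

From now on, \eqref{A1}--\eqref{A4} are in force, and $C$ denotes positive constants which may change from line to line.

\subsection{Properties of the characteristic function}

The characteristic function of \eqref{eq:trw} is
\[
\h_c(z):=\kap(\L a^+)(z)-m-cz.
\]
On the real line we allow it the value $+\infty$. Then $\h_c(0)=\kap-m>0$, and $\h_c(\mu)=\mu(\cc(\mu)-c)$ for $\mu\neq0$. By Fatou's lemma, $\h_c$ is lower semicontinuous. It is continuous and strictly convex on the interval where it is finite, and on $(0,\sh)$ it can be differentiated under the integral sign.

\begin{lemma}\label{lem:char}
The function $\cc$ attains its minimum $c_0$ over $(0,\infty)$ at a single point $\la_*$, and $\cc:(0,\la_*]\to[c_0,\infty)$ is a strictly decreasing bijection. Let $\la_c\in(0,\la_*]$ be the preimage of $c\geq c_0$. Then $\h_c(\la_c)=0$, and $\h_c>0>\h_c'$ on $(0,\la_c)$. If $c>c_0$, then also $\h_c'(\la_c)<0$.
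\end{lemma}

\begin{proof}
We have $\cc(0+)=\infty$ by \eqref{A1}, and $\cc(\infty)=\infty$ by \eqref{A4}. By \eqref{A3} and lower semicontinuity, $\cc$ has a finite minimum $c_0=\cc(\la_*)$. On $[0,\infty)$ the function $\h_{c_0}$ is non-negative and strictly convex, so $\la_*$ is its only zero there. If $c>c_0$, then $\h_c(0)>0>\h_c(\la_*)$, so the convex function $\h_c$ has exactly one zero in $(0,\la_*]$, and a negative derivative at that zero. In both cases, convexity gives $\h_c>0>\h_c'$ on $(0,\la_c)$. Finally, $\cc:(0,\la_*]\to[c_0,\infty)$ is a continuous bijection with $\cc(0+)=\infty$, so it is strictly decreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:speed}}

\begin{proposition}\label{prop:jensen}
Let $\psi$ be a profile with speed $c$. Then $\psi>0$ on $\R$, $c\geq c_0$, and
\[
\nu:=\liminf_{s\to\infty}\frac{-\log\psi(s)}{s}\geq\la_c.
\]
\end{proposition}

\begin{proof}
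By \eqref{A4}, there is $b>0$ with $\alpha:=\int_{2b}^\infty a^+(y)\,dy>0$. As $\psi$ is monotone, $a^+*\psi\geq\alpha\psi(s-b)$ on $[s,s+b]$. Integrating \eqref{eq:trw} over this interval and using $m+G\psi\leq\kap$, we get
\[
\kap\alpha b\,\psi(s-b)\leq(|c|+\kap b)\,\psi(s),\qquad s\in\R.
\]
Hence $\psi>0$, and the non-decreasing function $\varphi:=-\log\psi$ satisfies
\begin{equation}\label{eq:incr}
|\varphi(s)-\varphi(t)|\leq C(1+|s-t|),\qquad s,t\in\R.
\end{equation}
In particular, $0\leq\nu<\infty$. Choose $R_n\to\infty$ with $\varphi(R_n)/R_n\to\nu$. By \eqref{eq:incr}, for every $y\in\R$,
\[
M_n(y):=\frac1{R_n}\int_0^{R_n}\bigl(\varphi(s)-\varphi(s-y)\bigr)\,ds
=\int_0^y\frac{\varphi(R_n-t)-\varphi(-t)}{R_n}\,dt\to\nu y.
\]
After division by $\psi$, equation \eqref{eq:trw} reads
\[
\kap\int_\R a^+(y)e^{\varphi(s)-\varphi(s-y)}\,dy=m+c\varphi'(s)+(G\psi)(s),
\]
where $(G\psi)(s)\to0$ as $s\to\infty$. Average over $s\in[0,R_n]$ and apply Jensen's inequality to the average:
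\[
\kap\int_\R a^+(y)e^{M_n(y)}\,dy\leq m+c\nu+o(1),\qquad n\to\infty.
\]
Fatou's lemma now gives $\h_c(\nu)\leq0$. Since $\h_c(0)>0$, we have $\nu>0$ and $c\geq\cc(\nu)\geq c_0$. Since $\h_c>0$ on $(0,\la_c)$, we have $\nu\geq\la_c$.
\end{proof}

\begin{corollary}\label{cor:laplace}
Let $\psi$ be a profile with speed $c$, and let $N:=\psi\,G\psi$. For each $\mu\in[0,\la_c)$ there is $C_\mu$ such that
\begin{equation}\label{eq:decay}
0<\psi(s)\leq C_\mu e^{-\mu s},\qquad 0<N(s)\leq C_\mu e^{-2\mu s},\qquad s\in\R.
\end{equation}
Moreover,
\begin{gather}
\h_c(z)\,(\L\psi)(z)=(\L N)(z),\qquad 0<\Re z<\la_c,\label{eq:laplace}\\
\lim_{\mu\uparrow\la_c}\h_c(\mu)\,(\L\psi)(\mu)=E(\psi):=(\L N)(\la_c)\in(0,\infty).\label{eq:E}
\end{gather}
\end{corollary}

\begin{proof}
The bound for $\psi$ follows from Proposition~\ref{prop:jensen} and $\psi\leq\theta$. By \eqref{A2}, it implies
\[
\theta\kn(a^-*\psi)(s)\leq\kap(a^+*\psi)(s)\leq\kap\A(\mu)C_\mu e^{-\mu s},
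\]
and hence the bound for $N$. So $\L N$ is analytic in the strip $0<\Re z<2\la_c$. By \eqref{eq:trw}, also $|c\psi'(s)|\leq Ce^{-\mu s}$. We may therefore multiply \eqref{eq:trw} by $e^{zs}$ and integrate, the first term by parts. This gives \eqref{eq:laplace}, and \eqref{eq:E} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Theorem~\ref{thm:exist} and Proposition~\ref{prop:jensen} give $c_*=c_0$. The convex function $\h_{c_*}$ has no negative zero, because $\h_{c_*}(0)>\h_{c_*}(\la_*)=0$. Thus $\la_*$ is unique among all real numbers. If $a^+$ has a first moment, then $e^x\geq1+x$ yields
\[
c_*=\cc(\la_*)\geq\frac{\kap-m}{\la_*}+\kap\int_\R y\,a^+(y)\,dy>\kap\int_\R y\,a^+(y)\,dy.
\]
By \eqref{eq:decay}, $(\L\psi_c)(\mu)<\infty$ for $0<\mu<\la_c$. By \eqref{eq:E} and $\h_c(\la_c)=0$, we have $(\L\psi_c)(\mu)\to\infty$ as $\mu\uparrow\la_c$. Since $(\L\psi_c)(\mu)\leq\theta/\mu+(\L\psi_c)(\la_c)$, it follows that $(\L\psi_c)(\la_c)=\infty$ and $\sigma(\psi_c)=\la_c$. The remaining claims are in Lemma~\ref{lem:char}.
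\end{proof}

\section{Uniqueness and asymptotics}\label{sec:uniq}

Fix $c\geq c_*$. We abbreviate $\h:=\h_c$ and $\la:=\la_c$, and write $z=\mu+i\tau$. We begin with a lower bound for $|\h|$ in a thin strip to the left of $\la$.

\begin{lemma}\label{lem:lower}
There are $\mu_0\in(0,\la)$ and $C>0$ such that
\begin{equation}\label{eq:lower}
\h(\mu)+\min\{1,|z-\la|^2\}\leq C|\h(z)|,\qquad \mu_0<\mu<\la,\ \tau\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\mu<\la$. By \eqref{A4}, $a^+(y)e^{\mu y}\geq\rho$ a.e.\ on $[r,r+\delta]$. Hence there is $\eta>0$, independent of $z$, such that $\h''(\mu)\geq2\eta$ and
\[
\h(\mu)-\Re\h(z)\geq\kap\rho\int_r^{r+\delta}(1-\cos\tau y)\,dy\geq\eta\min\{1,\tau^2\}.
\]
(The integral is continuous in $\tau$, positive for $\tau\neq0$, of exact order $\tau^2$ at zero, and tends to $\delta$ at infinity.) As $\h(\la)=0$ and $\h'(\la-)\leq0$, the bound for $\h''$ gives $\h(\mu)\geq\eta(\la-\mu)^2$. Together, these estimates show that
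\begin{equation}\label{eq:aux}
\eta\min\{1,|z-\la|^2\}\leq2\h(\mu)+|\h(z)|.
\end{equation}
It remains to prove that $\h(\mu)\leq2|\h(z)|$ for $\mu$ close to $\la$.

Take any profile $\psi$ with speed $c$. Since $\L N$ is continuous and positive at $\la$, there is $\eps\in(0,1)$ such that $(\L N)(\mu)\leq2|(\L N)(z)|$ whenever $|z-\la|<\eps$. For such $z$, by \eqref{eq:laplace},
\[
\h(\mu)(\L\psi)(\mu)\leq2|\h(z)|\,|(\L\psi)(z)|\leq2|\h(z)|\,(\L\psi)(\mu),
\]
as required. For $|z-\la|\geq\eps$, \eqref{eq:aux} gives $|\h(z)|\geq\eta\eps^2-2\h(\mu)$. This is at least $\h(\mu)$ when $\mu$ is close to $\la$.
\end{proof}

The next statement is the main step. It says that the number $E(\psi)$ from \eqref{eq:E} controls the profile pointwise.

\begin{proposition}\label{prop:compare}
Let $\psi_1,\psi_2$ be profiles with speed $c$, and suppose that $k:=E(\psi_1)/E(\psi_2)\geq1$. Then $\psi_1\leq k\psi_2$ on $\R$.
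\end{proposition}

\begin{proof}
Put $w:=\psi_1-k\psi_2$ and $g:=\psi_1G\psi_1-k\psi_2G\psi_2$, so that
\begin{equation}\label{eq:w}
cw'+\kap a^+*w-mw=g.
\end{equation}
Let $\mu_0<\mu<\la$. The constants below do not depend on $\mu$ or $\tau$.

\smallskip
\textit{Step 1.} We show that
\begin{equation}\label{eq:small}
\h(\mu)\int_\R w^2e^{2\mu s}\,ds\to0,\qquad\mu\uparrow\la.
\end{equation}
By \eqref{eq:decay}, $|g(s)|\leq C\min\{1,e^{-3\la s/2}\}$. Hence $\int_\R g^2e^{2\mu s}\,ds\leq C$, and $\L g$ and its derivative are bounded in the strip $\mu_0\leq\Re z\leq\la$. The choice of $k$ means that $(\L g)(\la)=0$. Therefore, by \eqref{eq:lower},
\[
|(\L g)(z)|^2\leq C\min\{1,|z-\la|^2\}\leq C|\h(z)|.
\]
Since $\L w=\L g/\h$ by \eqref{eq:laplace}, another use of \eqref{eq:lower} gives
\begin{alignat*}{2}
|(\L w)(z)|^2&\leq\frac{C}{|\h(z)|}\leq\frac{C}{\h(\mu)+\tau^2},&\qquad&|\tau|\leq1,\\
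|(\L w)(z)|^2&\leq C|(\L g)(z)|^2,&&|\tau|>1.
\end{alignat*}
Integrate in $\tau$ and apply Plancherel's theorem to $we^{\mu s}$ and to $ge^{\mu s}$. The result is $\int_\R w^2e^{2\mu s}\,ds\leq C\h(\mu)^{-1/2}+C$, which proves \eqref{eq:small}.

\smallskip
\textit{Step 2.} Let $w_\pm:=\max\{\pm w,0\}$. The operator $G$ is linear and preserves order, and
\[
g=w\,G\psi_2+\psi_1\,G(\psi_1-\psi_2).
\]
As $k\geq1$, we have $\psi_1-\psi_2\geq w\geq-w_-$. At the points where $w>0$ the local part of $Gw_-$ vanishes, so there, by $\psi_1\leq\theta$ and \eqref{A2},
\[
\psi_1\,G(\psi_1-\psi_2)\geq-\theta\kn\,a^-*w_-\geq-\kap a^+*w_-.
\]
Inserting this in \eqref{eq:w} and using $w+w_-=w_+$, we obtain
\[
w\,G\psi_2\leq cw'+\kap a^+*w_+-mw\qquad\text{a.e. on }\{w>0\}.
\]
Multiply by $w_+e^{2\mu s}$ and integrate over $\R$; all terms are integrable by \eqref{eq:decay}. Integration by parts and Young's inequality for convolutions give, respectively,
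\begin{gather*}
\int_\R cw'w_+e^{2\mu s}\,ds=-c\mu\int_\R w_+^2e^{2\mu s}\,ds,\\
\int_\R(a^+*w_+)\,w_+e^{2\mu s}\,ds\leq\A(\mu)\int_\R w_+^2e^{2\mu s}\,ds.
\end{gather*}
Consequently,
\[
\int_\R w_+^2\,(G\psi_2)\,e^{2\mu s}\,ds\leq\h(\mu)\int_\R w_+^2e^{2\mu s}\,ds.
\]
By \eqref{eq:small}, the right-hand side tends to $0$ as $\mu\uparrow\la$. Since $G\psi_2>0$, Fatou's lemma shows that $w_+=0$ a.e., and hence everywhere by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}, part 2]
If $\psi$ is a profile with speed $c$, then so is $\psi(\cdot-t)$, and
\[
E\bigl(\psi(\cdot-t)\bigr)=e^{\la t}E(\psi),\qquad t\in\R.
\]
Given two profiles, we may thus shift one of them to get $E(\psi_1)=E(\psi_2)$. Proposition~\ref{prop:compare} with $k=1$ then gives both $\psi_1\leq\psi_2$ and $\psi_2\leq\psi_1$.

Next, apply the proposition to $\psi_1=\psi(\cdot-t)$ and $\psi_2=\psi$ with $t>0$. It gives $\psi(s-t)\leq e^{\la t}\psi(s)$ for all $s$. In other words, $e^{\la s}\psi(s)$ is non-decreasing.
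\end{proof}

For the asymptotics we need the order of the zero of $\h$ at $\la$. This is the only place where different cases have to be considered.

\begin{lemma}\label{lem:order}
We have $\la_*=\sh$ if and only if \eqref{eq:crit1} and \eqref{eq:crit2} hold. Under the assumptions of part 1 of Theorem~\ref{thm:profile}, there is $\gamma\in(0,\infty)$ such that
\begin{equation}\label{eq:order}
\h(\la-\eps)\sim\gamma\eps^j,\qquad\eps\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
For $c>c_*$, \eqref{eq:order} holds with $\gamma=-\h'(\la)$ by Lemma~\ref{lem:char}. Let $c=c_*$, so that $\la=\la_*$, and put
\[
\T(\mu):=\kap\int_\R(1-\mu y)a^+(y)e^{\mu y}\,dy.
\]
Then $\T(\mu)-m=\h(\mu)-\mu\h'(\mu)$ on $(0,\sh)$, and \eqref{eq:crit2} reads $m\leq\T(\sh)$.

If $\la<\sh$, then $\la$ is an interior minimum point of $\h$. Hence $\h'(\la)=0$ and $\T(\la)=m$. For $y\neq0$, the function $(1-\mu y)e^{\mu y}$ is strictly decreasing in $\mu>0$, so \eqref{eq:crit1} and \eqref{eq:crit2} cannot both hold. Thus $j=2$, and $\gamma=\h''(\la)/2$.

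If $\la=\sh$, then monotone convergence for $y>0$ and dominated convergence for $y<0$ give
\[
\h'(\la-)=\kap\int_\R y\,a^+(y)e^{\la y}\,dy-c,\qquad
\h''(\la-)=\kap\int_\R y^2a^+(y)e^{\la y}\,dy.
\]
Since $\h'(\la-)\leq0$, the first integral is finite and $\T(\la)-m=-\la\h'(\la-)\geq0$. So \eqref{eq:crit1} and \eqref{eq:crit2} hold. If \eqref{eq:crit2} is strict, then $j=1$ and $\gamma=-\h'(\la-)>0$. Otherwise $\h'(\la-)=0$, $j=2$, and $\gamma=\h''(\la-)/2$ is finite by \eqref{eq:secmom}.
\end{proof}

We use Karamata's Tauberian theorem in the following textbook form.

\begin{theorem}[{\cite[Section XIII.5, Theorem 4]{Fel}}]\label{thm:karamata}
Let $v\geq0$ be monotone on $[0,\infty)$, let $p>0$, and let $L$ be slowly varying at infinity (for instance, a positive constant). If $\int_0^\infty v(s)e^{-\eps s}\,ds\sim\eps^{-p}L(1/\eps)$ as $\eps\downarrow0$, then $v(s)\sim s^{p-1}L(s)/\Gamma(p)$ as $s\to\infty$.
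\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:profile}, part 1]
By part 2, the function $v(s):=e^{\la s}\psi_c(s)$ is non-decreasing. By \eqref{eq:E},
\begin{equation}\label{eq:abel}
\int_0^\infty v(s)e^{-\eps s}\,ds=(\L\psi_c)(\la-\eps)+O(1)\sim\frac{E(\psi_c)}{\h(\la-\eps)},\qquad\eps\downarrow0.
\end{equation}
Lemma~\ref{lem:order} and Theorem~\ref{thm:karamata} with $p=j$ give \eqref{eq:asympt} with $D=E(\psi_c)/\gamma$. Passing to $\psi_c(\cdot-t)$ multiplies $D$ by $e^{\la t}$, so $D$ can be made equal to $1$.
\end{proof}

Formula \eqref{eq:abel} does not depend on \eqref{eq:secmom}. We can therefore complete an example of \cite{FKT2} in the range of parameters which was excluded there.

\begin{example}\label{ex:heavy}
Let $\kn=0$ and $a^+(y)=\alpha e^{-\beta|y|}/(1+|y|^q)$, where $2<q\leq3$, $\beta>0$, and $\alpha$ normalizes the kernel. Then $\sh=\beta$. Choose $m$ so that \eqref{eq:crit2} is an equality; this value lies in $(0,\kap)$ for small $\beta$. Condition \eqref{eq:secmom} fails. For $c=c_*$ we have $\la=\beta$ and $\h(\la)=\h'(\la-)=0$, so
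\[
\h(\la-\eps)=\kap\int_\R a^+(y)e^{\beta y}\bigl(e^{-\eps y}-1+\eps y\bigr)\,dy.
\]
As $\eps\downarrow0$, this is equivalent to $C\eps^{q-1}$ if $q<3$, and to $C\eps^2\log(1/\eps)$ if $q=3$. By \eqref{eq:abel} and Theorem~\ref{thm:karamata}, as $s\to\infty$,
\[
\psi_{c_*}(s)\sim D\,s^{q-2}e^{-\beta s}\quad(2<q<3),\qquad
\psi_{c_*}(s)\sim D\,\frac{s}{\log s}\,e^{-\beta s}\quad(q=3).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AGT} M.~Aguerrea, C.~Gomez, S.~Trofimchuk. On uniqueness of semi-wavefronts (Diekmann--Kaper theory of a nonlinear convolution equation re-visited). \emph{Math. Ann.} 354 (2012), 73--109.

\bibitem{BHK} J.~Berestycki, S.~C.~Harris, A.~E.~Kyprianou. Traveling waves and homogeneous fragmentation. \emph{Ann. Appl. Probab.} 21 (2011), 1749--1794.

\bibitem{CC} J.~Carr, A.~Chmaj. Uniqueness of travelling waves for nonlocal monostable equations. \emph{Proc. Amer. Math. Soc.} 132 (2004), 2433--2439.

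\bibitem{CG} X.~Chen, J.-S.~Guo. Uniqueness and existence of traveling waves for discrete quasilinear monostable dynamics. \emph{Math. Ann.} 326 (2003), 123--146.

\bibitem{CDM} J.~Coville, J.~D\'avila, S.~Mart\'inez. Nonlocal anisotropic dispersal with monostable nonlinearity. \emph{J. Differential Equations} 244 (2008), 3080--3118.

\bibitem{DK} O.~Diekmann, H.~G.~Kaper. On the bounded solutions of a nonlinear convolution equation. \emph{Nonlinear Anal.} 2 (1978), 721--737.

\bibitem{DL} R.~Durrett, T.~M.~Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 275--301.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem{FKT1} D.~Finkelshtein, Yu.~Kondratiev, P.~Tkachov. Existence and properties of traveling waves for doubly nonlocal Fisher--KPP equations. \emph{Electron. J. Differential Equations} 2019, No.~10, 1--27; arXiv:1804.10258.

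\bibitem{FKT2} D.~Finkelshtein, Yu.~Kondratiev, P.~Tkachov. Doubly nonlocal Fisher--KPP equation: Speeds and uniqueness of traveling waves. \emph{J. Math. Anal. Appl.} 475 (2019), 94--122; arXiv:1804.10259.

\bibitem{FT} D.~Finkelshtein, P.~Tkachov. An Ikehara-type theorem for functions convergent to zero. \emph{C. R. Math. Acad. Sci. Paris} 357 (2019), 333--338.

\bibitem{GL} I.~Gy\H{o}ri, G.~Ladas. \emph{Oscillation Theory of Delay Differential Equations}. Clarendon Press, Oxford, 1991.

\bibitem{HMW} R.~Huang, M.~Mei, Y.~Wang. Planar traveling waves for nonlocal dispersion equation with monostable nonlinearity. \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 3621--3649.

\bibitem{Sch} K.~Schumacher. Travelling-front solutions for integro-differential equations.~I. \emph{J. Reine Angew. Math.} 316 (1980), 54--70.

\bibitem{ST} A.~Solar, S.~Trofimchuk. A simple approach to the wave uniqueness problem. \emph{J. Differential Equations} 266 (2019), 6647--6660.

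\bibitem{Yag} H.~Yagisita. Existence and nonexistence of traveling waves for a nonlocal monostable equation. \emph{Publ. Res. Inst. Math. Sci.} 45 (2009), 925--953.

\bibitem{YY} Z.~Yu, R.~Yuan. Existence, asymptotics and uniqueness of traveling waves for nonlocal diffusion systems with delayed nonlocal response. \emph{Taiwanese J. Math.} 17 (2013), 2163--2190.

\bibitem{ZLW} G.-B.~Zhang, W.-T.~Li, Z.-C.~Wang. Spreading speeds and traveling waves for nonlocal dispersal equations with degenerate monostable nonlinearity. \emph{J. Differential Equations} 252 (2012), 5096--5124.

\end{thebibliography}

\end{document}
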